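\documentclass[12pt]{amsart}
\usepackage{times}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defin}[thm]{Definition}
\newcommand{\bdd}{\partial}
\newcommand{\mcE}{\mathcal E}
\newcommand{\inter}{\operatorname{int}}

\begin{document}

\title{Reducing bridge surfaces without thin position}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Tomova. If a bridge surface $P$ for a link $K$ in a closed orientable 3-manifold is c-strongly compressible, then
\begin{itemize}
\item $P$ is stabilized, meridionally stabilized or perturbed, or
\item $K$ has a removable component, or
\item there is an essential meridional surface $F$ with $\chi(F-K)\geq\chi(P-K)$.
\end{itemize}
The proof consists of applying one handle-sliding lemma to several disks and an annulus. It needs neither thin position nor any classification of bridge surfaces.
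\end{abstract}

\maketitle

\section{Introduction}

Casson and Gordon \cite{CG} proved that if a Heegaard surface for a closed 3-manifold has disjoint compressing disks on opposite sides, then the splitting is reducible or the manifold contains an incompressible surface. Scharlemann and Thompson \cite{ST1} developed their argument into a theory of thin position, in which the incompressible surfaces appear as thin levels.

Hayashi and Shimokawa \cite{HS3} carried this theory over to links in bridge position. Tomova \cite{T} then showed that each of the two disks may be allowed to meet the link once: such a bridge surface can be simplified in one of four ways unless there is an essential meridional surface. Taylor and Tomova \cite{TT2,TT3} later treated graphs and manifolds with boundary.

The proofs in \cite{HS3,T,TT2} have two stages. First the bridge surface is untelescoped into a multiple Heegaard splitting, and a version of Haken's lemma shows that the thin surfaces are incompressible. Then one must deal with thin surfaces that are parallel to the link. This stage rests on classification theorems proved in separate papers: those of Hayashi and Shimokawa \cite{HS1,HS2} and Scharlemann and Thompson \cite{ST3} for links, and that of \cite{TT1} for graphs.

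In this paper we prove Tomova's theorem without multiple splittings, compression bodies or these classifications. Beyond elementary cut-and-paste topology we use only the loop theorem and Waldhausen's theorem on the 3-sphere. We keep track of a single connected surface, made of part of the bridge surface together with some disks. Lemma \ref{lem:slide} lets us compress it until it is essential or bounds a standard ball or solid torus. The same lemma, applied to a disk or annulus running from the link to the surface, then finds the required simplification or puts a component of the link on the bridge surface. In the latter case we compress again, this time keeping that component on the surface, and find that it is removable. We do not recover the additional conclusions of \cite{TT2,TT3}, such as the absence of cut-disks.

Several ideas are borrowed. Compressing a surface of least complexity is the strategy of \cite{CG}. Lemma \ref{lem:slide} adapts the edge-slide proof of Haken's theorem in \cite{ST2}, which builds on work of Johannson and Otal; see also \cite[Theorem 3.4]{S}. Sections \ref{sec:cancel} and \ref{sec:trivial} prove weak forms of the results of \cite{HS1,HS2}, whose prototype is Otal's theorem on the unknot \cite{O}, and the division into cases resembles that of \cite[Lemma 5.1]{T}. Compressing a Heegaard surface away from a knot lying on it is a technique from the study of Dehn filling \cite{RS}, \cite[Section 5]{MS}. What we add is the observation that these weak forms suffice, and short proofs of them that work directly on the original bridge surface.

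\section{Definitions and preliminaries}

Throughout, $K$ is a link in a closed connected orientable 3-manifold $M$. We write $X_K$ for $X-K$ and $\eta(X)$ for a regular neighborhood of $X$. All surfaces are orientable. Closed surfaces are transverse to $K$, and the points where they meet $K$ are {\em punctures}.

Let $F$ be a closed connected surface in $M$. A simple closed curve in $F_K$ is {\em essential} unless it bounds a disk in $F$ with at most one puncture. A {\em c-disk} for $F$ is a disk that meets $F$ exactly in its boundary, has essential boundary, and meets $K$ transversally at most once. It is a {\em compressing disk} if it misses $K$ and a {\em cut-disk} otherwise. If there is no compressing disk, $F$ is {\em incompressible}. An incompressible $F$, possibly disjoint from $K$, is an {\em essential meridional surface} unless it bounds a ball in $M_K$ or is boundary parallel in the exterior of $K$. Thus an incompressible surface that is not essential bounds a ball missing $K$, a ball meeting $K$ in one unknotted arc, or a solid torus meeting $K$ in a core.

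We measure $F$ by
\[ x(F)=3g(F)+|F\cap K|, \]
where $g$ is the genus. If $F$ is compressed along a c-disk, every resulting component $F'$ satisfies
\begin{equation}\label{eq:compress}
x(F')<x(F),\qquad \chi(F'_K)\geq\chi(F_K).
\end{equation}
Indeed, a nonseparating compression removes a handle and adds at most two punctures. In the separating case, the side we discard contains a handle or at least two punctures, and the disk replacing it has at most one puncture.

Let $U$ be a handlebody, possibly a ball, that meets $K$ in properly embedded arcs. A {\em bridge disk} for one of these arcs is a disk in $U$ bounded by the arc and an arc of $\bdd U$, its {\em shadow}, and otherwise disjoint from $K\cup\bdd U$. We say $K$ is {\em trivial} in $U$ if the arcs have disjoint bridge disks. From now on $P$ is a {\em bridge surface}: $M=A\cup_PB$ is a Heegaard splitting and $K$ is trivial in $A$ and in $B$. Isotopies of $P$ are understood to preserve $K$ as a set.

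We use the terminology of \cite{T}. The surface $P$ is {\em c-strongly compressible} if it has disjoint c-disks on opposite sides. It is {\em stabilized} if two compressing disks on opposite sides have boundaries crossing exactly once, and {\em meridionally stabilized} if this holds for a compressing disk and a cut-disk. Bridge disks on opposite sides form a {\em canceling pair} if their intersection consists of one or both endpoints of their shadows. If it is one point, $P$ is {\em perturbed}.

If it is two points, the two arcs of $K$ form a component $k$ and the shadows form a circle $\kappa\subset P$ onto which $k$ can be isotoped. We call $k$ {\em removable} if, for some such pair, a disk $Q$ properly embedded in $A$ or $B$ and disjoint from $K-k$ has boundary crossing $\kappa$ exactly once. This implies removability as described in \cite{T} (see also \cite{STo}). For if $Q\subset A$, the frontier of $\eta(Q\cup\kappa)$ in $A$ is a disk cutting off a solid torus that misses $K-k$ and has $\kappa$ as a longitude. Push $k$ to the core of this solid torus. By the next lemma the remaining arcs in $A$ have bridge disks missing $k$, so $P$ becomes a bridge surface for $K-k$ in the exterior of $k$.

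\begin{lemma}\label{lem:cut}
Suppose $K$ is trivial in a handlebody $U$, and $D\subset U$ is a properly embedded disk meeting $K$ transversally at most once. Then $K$ is trivial in each handlebody obtained by cutting $U$ along $D$.
\end{lemma}

\begin{proof}
Choose disjoint bridge disks that meet $D$ in as few components as possible. If $D$ is punctured, one component is an arc from the puncture to $\bdd D$. Any other component cuts off a subdisk of $D$ missing this arc, and surgery along an innermost such subdisk would reduce the intersection. So there is no other component. The arc, if present, divides one bridge disk into two bridge disks.
\end{proof}

Waldhausen's theorem \cite{W} states that every Heegaard splitting of $S^3$ of positive genus is stabilized. We use it in the following form.

\begin{lemma}\label{lem:wald}
Let $Z\subset M_K$ be a ball whose boundary meets $P$ transversally in one circle. If $Z\cap P$ has positive genus, then $P$ is stabilized.
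\end{lemma}

\begin{proof}
Both $Z\cap A$ and $Z\cap B$ are handlebodies. Capping off $Z$ with a ball divided by an equatorial disk gives a splitting of $S^3$ of positive genus. A stabilizing pair of disks for it can be isotoped off the added ball, and so into $Z$.
\end{proof}

In Sections \ref{sec:slide}--\ref{sec:trivial} we assume that
\begin{equation}\tag{$*$}\label{eq:standing}
\text{$M_K$ is irreducible and $P$ is not stabilized.}
\end{equation}

\section{Chambers and handle slides}\label{sec:slide}

\begin{defin}
A {\em section} is a closed connected surface $F=G\cup\Delta$, where $G=F\cap P$ is a subsurface of $P$ and $\Delta$ is a union of disjoint disks, each properly embedded in $A$ or $B$ and meeting $K$ at most once. If $F$ separates $M$, the closure of either side is a {\em chamber}.
\end{defin}

Write $\Delta=\Delta_A\cup\Delta_B$ according to the handlebody containing each disk. Given a chamber $W$, we name the handlebodies so that $W$ lies on the $A$ side of $G$. Then $P$ divides $W$ into a part $U\subset A$ and a part $N\subset B$, with
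\[ N\cap F=\Delta_B,\qquad H:=\bdd U=G\cup\Delta_A\cup(P\cap N). \]
One should picture $N$ as a system of tubes in $W$ with feet $\Delta_B$. As $P$ and $G$ are connected, so is $H$. Hence $U$ is a component of $A$ cut along $\Delta_A$, and $N$ is a union of components of $B$ cut along $\Delta_B$. By Lemma \ref{lem:cut}, $K$ is trivial in all these handlebodies.

Define $U^*\subset B$, $N^*\subset A$ and $H^*$ in the same way for the other chamber. The surfaces $H$ and $H^*$ together are made of the same pieces as $P$ and $F$ together. Counting Euler characteristics and punctures gives
\begin{equation}\label{eq:sum}
\begin{aligned}
g(H)+g(H^*)&=g(P)+g(F),\\
x(H)+x(H^*)&=x(P)+x(F).
\end{aligned}
\end{equation}

Now let $Q\subset W$ be a surface of one of the following kinds, with interior disjoint from $F\cup K$.
\begin{itemize}
\item[(Q1)] $Q$ is a properly embedded disk missing $K\cup\Delta$.
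\item[(Q2)] $K\cap W$ is an arc $t$, and $Q$ is a disk bounded by $t$ and an arc $\alpha\subset F$. Either $\alpha$ misses $\Delta$, or $t\subset N$ and $\alpha$ meets $\Delta$ only in a radius of each of the two punctured disks.
\item[(Q3)] $K\cap W$ is a circle $k$, and $Q$ is an annulus bounded by $k$ and a circle in $F-\Delta$.
\end{itemize}

We can cut $N$ along disks missing $K\cup\Delta_B$ into balls, each containing at most one arc of $K$, which is unknotted. Viewing these balls as cones exhibits $N$ as a regular neighborhood of a graph, compatibly with $K$. Put the graph in general position and shrink $N$ toward it. Then $Q\cap N$ consists of a bridge disk in $N$ for each arc of $Q\cap K\cap N$, together with some disks in the interior of $Q$. We call these interior disks {\em vertices}.

To {\em slide $N$} is to perform this shrinking, followed by a sequence of isotopies of $P$ of two kinds, each preserving this form of $Q\cap N$. One deletes from $N$ a ball that misses $K\cup F$ and is cut off by a disk. The other moves a 1-handle of $N$ that misses $K$ to a new position close to $Q$. The surfaces $F$ and $Q$ stay fixed, and $F$ remains a section. Note that:
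\begin{itemize}
\item $\Delta_A$ and $P-W$ do not change, so $H^*$ does not, and by \eqref{eq:sum} neither do $g(H)$ and $x(H)$;
\item $\Delta$ neither gains nor loses punctured disks;
\item the new $N$ lies in the union of the old $N$ and a neighborhood of $Q$, which may be prescribed in advance.
\end{itemize}

A {\em disk system} $\mcE$ for $U$ is a union of disjoint disks that cuts $U$ into balls and consists of one bridge disk for each arc of $K\cap U$ and some properly embedded disks missing $K$. We allow parallel and inessential disks. Rotate the bridge disks so that near $K$ they meet $Q$ only along $K$, and put $\mcE$ in general position elsewhere. The remaining components of $\mcE\cap Q$ are circles, and arcs with endpoints on $Q\cap H$. We call these arcs {\em edges}; an edge with both ends on one vertex is a {\em loop}.

Every nonempty set $\Gamma$ of edges has an {\em outermost} member: one that cuts off from $\mcE$ a disk $E$ missing $K$ and containing no other member of $\Gamma$. The disk $E$ may meet $Q$ in circles and in edges not belonging to $\Gamma$.

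\begin{lemma}\label{lem:slide}
Suppose $F$ is not a sphere disjoint from $K$. After sliding $N$, there is a disk system $\mcE$ with the following properties.
\begin{itemize}
\item[(a)] No circle of $\mcE\cap Q$ bounds a disk in $Q\cap U$, and no edge is parallel in $Q\cap U$ to an arc of $Q\cap H$.
\item[(b)] An edge that is outermost among the edges meeting a vertex $w$ is a loop at $w$.
\item[(c)] Every vertex $w$ has a loop, and for no loop $\gamma$ at $w$ does $w\cup\gamma$ lie in a disk in $Q$.
\end{itemize}
In particular, if $Q$ is a disk there are no vertices.
\end{lemma}

\begin{proof}
Slide $N$ to minimize the number of vertices, and then choose $\mcE$ to minimize $|\mcE\cap Q|$.

(a) Otherwise there is an innermost such disk, or disk of parallelism, with interior disjoint from $\mcE$. Surger $\mcE$ along it, discarding the sphere in the first case and keeping both resulting disks in the second. The complement is still a union of balls, and $|\mcE\cap Q|$ has decreased.

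(b) Let $\gamma$ be the edge and $E$ the disk it cuts off, and suppose only one end of $\gamma$ is on $w$. Then the arc $\delta=E\cap H$ meets $\bdd w$ only at that end. Push $\delta$ off the disks $\Delta_A$, so that $\delta\subset P$. Let $h=w\times[-1,1]\subset N$ be a thin collar of $w=w\times\{0\}$, with $E$ leaving $\gamma$ on the positive side of $Q$. Regard $h$ as a 1-handle attached to the rest of $B$.

Since $\delta$ leaves $h$ and never returns to it, we can slide the foot $w\times\{1\}$ along $\delta$ and then isotope the handle across $E$. Its core now runs from $w\times\{-1\}$ to $w$ and continues along $\gamma$. A small push to the negative side makes the handle disjoint from $Q$. The rest of $N$ has not moved, so there is one vertex fewer, a contradiction.

(c) Suppose a vertex $w$ meets no edge. Then $\bdd w$ misses $\mcE$, so it bounds a properly embedded disk in $U-K$. Together with $w$ this disk forms a sphere in $\inter W$ meeting $P$ in one circle. By \eqref{eq:standing} and Lemma \ref{lem:wald}, the sphere bounds a ball $Z\subset M_K$ for which $Z\cap P$ is a disk. If $F$ lay in $Z$, then $G$ would be planar and $F$ would be a sphere disjoint from $K$. So $Z\subset\inter W$, and $Z\cap B$ is a ball in $N$ cut off by $w$. Deleting it, with a collar of $w$, reduces the number of vertices.

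Hence every vertex meets an edge, and by (b) has a loop. If some $w\cup\gamma$ lies in a disk in $Q$, then $\gamma$ and an arc of $\bdd w$ bound a disk in $Q$ with interior disjoint from $w$. Take an innermost disk of this kind. It contains no vertex, because a loop at such a vertex would give a smaller one. This contradicts (a).
\end{proof}

\section{Finding a pair of canceling disks}\label{sec:cancel}

Let $W$ be a chamber. An {\em upper shadow} is the shadow of a bridge disk $v\subset N$ for an arc of $K\cap B$. A {\em canceling pair in $W$} consists of such a disk $v$ and a bridge disk $e$ in $U$ whose intersection with $v$ is one or both endpoints of the upper shadow. If $\Delta_A$ has no punctures, we can push the shadow of $e$ off $\Delta_A$ and obtain a canceling pair for $P$.

\begin{defin}
A {\em sail} is a disk or annulus $Y\subset U$ that meets $H\cup K$ exactly in $\bdd Y$, such that $Y\cap K$ is a union of components of $K\cap U$, and the components of $Y\cap H$, called {\em sides}, are one or more upper shadows and one further {\em free side}. If $Y$ is an annulus, we require that the free side be a whole boundary circle and that the core of $Y$ not be null-homotopic in $U$.
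\end{defin}

\begin{lemma}\label{lem:sail}
A chamber that contains a sail contains a canceling pair.
\end{lemma}

\begin{proof}
Choose a sail $Y$ with the fewest upper shadows. Each arc of $Y\cap K$ is adjacent to one of them, so it suffices to find a bridge disk in $U$ that meets $Y$ in exactly one of these arcs.

Take a bridge disk $e$ for one of the arcs, disjoint from $Y$ near that arc except along it, and with $|e\cap Y|$ minimal. Suppose it meets $Y$ elsewhere. Every circle of $e\cap Y$ bounds a disk in $Y$. So, by surgery on $e$ as in Lemma \ref{lem:slide}(a), there are no circles and no arcs parallel in $Y$ into a side. Let $\gamma$ be an arc of $e\cap Y$ cutting off an outermost disk $E\subset e$ that misses $K$. At least one end of $\gamma$ lies on an upper shadow.

Push $Y$ slightly toward $E$, keeping $Y\cap K$ fixed, and boundary compress it along $E$. The result meets the original $Y$ only along $K$. If $\gamma$ ends on the free side, let $Y'$ be any component of the result. Otherwise let $Y'$ be the component not containing the free side. Then $Y'$ is a disk containing an arc of $K$. Its sides are one new side and parallel copies of some, but not all, of the upper shadows of $Y$. By the choice of $Y$ there are no such copies, so $Y'$ is the required bridge disk.
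\end{proof}

\begin{lemma}\label{lem:annulus}
If a chamber $W$ is a solid torus meeting $K$ in a core $k$, then after sliding $N$ it contains a canceling pair.
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:slide} to an annulus $Q$ between $k$ and a longitude in $F-\Delta$. As $k$ crosses $P$, the intersection $Q\cap N$ includes bridge disks along $k$; call their shadows $s_1,\dots,s_b$. If there are no vertices, $Q\cap U$ is a sail and we are done.

Otherwise, by (c), the union of each vertex with its loops contains a core circle of $Q$. These unions are disjoint. Let $w$ be the vertex whose union is nearest to $k$, so that no vertex lies between it and $k$. Let $\Gamma$ be the set of edges meeting $w$ or some $s_i$, and let $\gamma$ be outermost in $\Gamma$, cutting off the disk $E$.

If $\gamma$ meets $w$, it is a loop by (b). In this case let $Y_0\subset Q\cap U$ be the annulus on the side of $w\cup\gamma$ toward $k$. If $\gamma$ misses $w$, then it cannot cross the loops at $w$, so both its ends lie on $s_1\cup\dots\cup s_b$. In this case let $Y_0$ be the disk it cuts from $Q\cap U$, which by (a) contains an arc of $K$.

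In both cases every edge in $Y_0$ belongs to $\Gamma$. Also $Y_0$ contains no circle of $\mcE\cap Q$, by (a) and because the core of $Q$ is not null-homotopic in $W$. Hence $Y_0\cap E=\gamma$ and $Y_0\cup E$ is embedded. If it is a sail, apply Lemma \ref{lem:sail}. If not, it is a disk containing just one arc of $K$. Pushing $Y_0$ slightly toward $E$, with that arc fixed, then gives a bridge disk whose shadow misses the interior of every $s_i$. This disk belongs to a canceling pair.
\end{proof}

\section{Chambers that are solid tori or balls}\label{sec:trivial}

\begin{prop}\label{prop:torus}
If some chamber is a solid torus meeting $K$ in a core $k$, then $P$ is perturbed or $k$ is removable.
\end{prop}

\begin{proof}
The boundary of the chamber has no punctures, so Lemma \ref{lem:annulus} gives a canceling pair for $P$ inside it. Assume $P$ is not perturbed. Then the two shadows form a circle $\kappa\subset H\cap P$. Enlarge the chamber slightly to a solid torus $V$ with $V\cap K=k$. The circle $\kappa$ is a core of $V$.

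A {\em push-off} of $\kappa$ is a curve obtained by pushing one arc of $\kappa$ slightly into $A$ and the complementary arc slightly into $B$. Flattening $k$ along the canceling disks makes it a push-off. Any two push-offs are related by an isotopy that preserves $P$ and fixes $K-k$, so we may replace one by another at will.

From now on we consider only positions of $P$ in which $\kappa\subset P$ and $k$ is a push-off of $\kappa$. Call a section $F=G\cup\Delta$ {\em level} if $F\subset\inter V$ and $\kappa\subset\inter G$. The surface $H$ is an example. A level section separates $M$, since it lies in a solid torus. It is not separated by $\kappa$, since $\kappa$ generates $H_1(V)$.

\smallskip
{\bf Claim.} {\em Let $F$ be level, and let $Q\subset\inter V$ be a disk with $Q\cap F=\bdd Q$, whose boundary misses $\Delta$ and is transverse to $\kappa$. Then $P$ can be isotoped so that $F$ is still level and $Q$ is properly embedded in $A$ or $B$.}
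\smallskip

Let $W$ be the chamber of $F$ containing $Q$. Choose the push-off $k$ so that $k\cap W$ is a short arc away from $Q$. Then $Q$ is of kind (Q1), and by Lemma \ref{lem:slide} we can slide $N$ off $Q$. This leaves $P$ unchanged outside $W$ and near the short arc, because $N$ grows only near $Q$. After shrinking any new disks of $\Delta$ off $\kappa$, we again have $\kappa\subset\inter G$, and $k$ is again a push-off. This proves the claim.

Now choose a level section $F$ of least genus, over all the positions of $P$ under consideration. Suppose a curve in $F-\kappa$ that bounds no disk there bounds a disk $Q\subset\inter V$ with interior disjoint from $F$. Isotope $\bdd Q$ off $\Delta$, apply the claim, and compress $F$ along $Q$. The component containing $\kappa$ is a level section of smaller genus, which is impossible. By the loop theorem, $\pi_1(F-\kappa)$ therefore injects into $\pi_1(V-\kappa)\cong\mathbb Z^2$. So $F-\kappa$ is an annulus and $F$ is a torus.

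As $\pi_1(V)$ is cyclic, the loop theorem gives a disk $Q\subset\inter V$ that meets $F$ exactly in $\bdd Q$, a nonseparating curve. The map $H_1(F)\to H_1(V)$ kills the primitive class $[\bdd Q]$ and sends $[\kappa]$ to a generator, so these two classes form a basis. We may thus isotope $\bdd Q$ to cross $\kappa$ once and miss $\Delta$. By the claim, we may take $Q$ to be properly embedded in $A$ or $B$. It misses $K-k$, and the two strips between $k$ and $\kappa$ form a canceling pair. Hence $k$ is removable.
\end{proof}

\begin{prop}\label{prop:ball}
Suppose a chamber $W$ is a ball, $K\cap W$ is empty or one unknotted arc, and $x(H)>x(F)$. Then $P$ is meridionally stabilized or perturbed, or $K$ has a removable component.
\end{prop}

\begin{proof}
First we rule out $K\cap W=\emptyset$. In that case $H$ has positive genus. Choose a disk $\beta\subset F$ that contains $\Delta_B$ in its interior and misses $\Delta_A$. Push the interior of $\beta$ slightly out of $W$, and $F-\beta$ slightly into $W$. The resulting sphere meets $P$ only in $\bdd\beta$, and bounds a ball in $M_K$ meeting $P$ in a surface of genus $g(H)$. By Lemma \ref{lem:wald} this contradicts \eqref{eq:standing}.

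So $K\cap W$ is an arc $t$. Suppose a disk of $\Delta$ is punctured. It is a foot of $N$ or of $N^*$; let $\rho$ be the arc of $K\cap N$ or $K\cap N^*$, respectively, that ends on it. Take a bridge disk $d$ for $\rho$ in that handlebody, with shadow meeting $\Delta$ only in radii at its ends. Transferring a neighborhood of $d$ in that handlebody to the other side of $F$ produces a new section. Indeed, $G$ gains the strip $\eta(d)\cap P$, and the one or two disks of $\Delta$ that meet $d$ are replaced by a single unpunctured disk.

If $\rho$ has only one end on $F$, the transfer removes a punctured disk and leaves the topological types of $(W,K\cap W)$ and $(U,K\cap U)$ unchanged. If $\rho\subset N^*$ has both ends on $F$, the transfer turns $W$ into a solid torus with core $t\cup\rho$, and Proposition \ref{prop:torus} finishes the proof. The remaining possibility is $\rho=t\subset N$.

We may therefore assume that $t\subset N$ or that $\Delta$ has no punctures. As $t$ is unknotted, there is then a disk $Q$ of kind (Q2). By Lemma \ref{lem:slide} we may assume it has no vertices.

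{\bf Case 1:} $t\subset N$. Then $Q\cap U$ is a disk properly embedded in $A$ and missing $K$. Its boundary crosses the boundary of each punctured disk of $\Delta_B$ exactly once, so $P$ is meridionally stabilized.

{\bf Case 2:} $\Delta$ has no punctures and $t$ meets $N$. Then $Q\cap U$ is a sail with free side $\alpha$, and Lemma \ref{lem:sail} gives a canceling pair for $P$ in $W$. The two disks share only one point, since $W$ contains no closed component of $K$. So $P$ is perturbed.

{\bf Case 3:} $\Delta$ has no punctures and $t$ misses $N$. Then $H$ has two punctures, so $x(H)>x(F)=2$ forces $g(H)>0$. Also $Q$ is a bridge disk in $A$ with shadow in $G$. Removing a neighborhood of $Q$ from $W$ leaves a chamber that is a ball missing $K$, and does not change $g(H)$. This was ruled out in the first paragraph.
\end{proof}

\section{Main Theorem}

The following is \cite[Theorem 7.1]{T}. That statement also assumes that $M$ is irreducible, which we will not need.

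\begin{thm}
Let $K$ be a link in a closed connected orientable 3-manifold $M$, and let $P$ be a c-strongly compressible bridge surface for $K$. Then at least one of the following holds:
\begin{itemize}
\item $P$ is stabilized;
\item $P$ is meridionally stabilized;
\item $P$ is perturbed;
\item $K$ has a removable component;
\item there is an essential meridional surface $F\subset M$ with $2-\chi(F_K)\leq 2-\chi(P_K)$.
\end{itemize}
\end{thm}

\begin{proof}
Suppose none holds. Call a closed connected surface $F$ {\em small} if $\chi(F_K)\geq\chi(P_K)$; by assumption no small surface is essential. Spheres in $M_K$ are small, so $M_K$ is irreducible and \eqref{eq:standing} holds. Moreover, every small surface separates $M$. Otherwise take a nonseparating small surface with least $x$. Compressing it would leave a nonseparating component, so by \eqref{eq:compress} it is incompressible, and hence essential.

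Call a small section {\em proper} if
\[ x(F)<x(H)<x(P). \]
By \eqref{eq:sum}, this is equivalent to $x(H)<x(P)$ and $x(H^*)<x(P)$. In particular it does not depend on which chamber is used.

A proper section exists. Let $D_A\subset A$ and $D_B\subset B$ be disjoint c-disks. Remove thin annular neighborhoods of their boundaries from $P$, and let $G$ be a remaining component adjacent to both annuli. Cap off $G$ with parallel copies of $D_A$ and $D_B$ to get a section $F$. Since the curves $\bdd G$ are essential, $\chi(F_K)\geq\chi(G_K)\geq\chi(P_K)$. So $F$ is small and separates. The surface $H$ is a component of $P$ compressed along $D_A$, and $H^*$ is a component of $P$ compressed along $D_B$. By \eqref{eq:compress}, $F$ is proper.

Among all proper sections, for all surfaces isotopic to $P$, choose $F$ with $x(F)$ least. We show that $F$ is incompressible. Suppose $Q$ is a compressing disk, lying in the chamber $W$. Isotope $\bdd Q$ off $\Delta$ and use Lemma \ref{lem:slide} to slide $N$ off $Q$. Now $Q$ is properly embedded in $A$, so each component of $F$ compressed along $Q$ is a section. By \eqref{eq:compress} these sections are small, and so each separates $M$.

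If $\bdd Q$ does not separate $F$, cutting $W$ along $Q$ gives one chamber, and both $x(F)$ and $x(H)$ drop by $3$. If $\bdd Q$ separates $F$, then $Q$ separates $W$, for otherwise a loop in $W$ would cross one of the new sections exactly once. We get two chambers, with
\[ x(F)=x(F_1)+x(F_2),\qquad x(H)=x(H_1)+x(H_2), \]
so $x(F_i)<x(H_i)\leq x(H)<x(P)$ for some $i$. In either case we have found a proper section with smaller $x$, a contradiction.

Thus $F$ is small and incompressible. As it is not essential, one of its chambers is a solid torus meeting $K$ in a core, or a ball meeting $K$ in at most one arc, which is unknotted. Proposition \ref{prop:torus} in the first case, and Proposition \ref{prop:ball} in the second, gives one of the conclusions we assumed to fail.
\end{proof}

\end{document}
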